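\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\arraystretch}{1.3}

\title{Para-K\"ahler spaces with a congruence of null strings:\\ constant scalar curvature and extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
The subject of this paper is 4-dimensional para-K\"ahler spaces which admit a congruence of null strings of the opposite duality. Neither the Einstein equations nor algebraic degeneracy is assumed. In the generic, doubly twisting case, a nonzero constant scalar curvature is shown to force algebraic degeneracy, and the general metric is found in closed form. It contains six functions of two variables, and the known Einstein metrics form a subfamily with four. Both hypotheses are necessary. The classification is extended to every twist, to zero scalar curvature and to extremal metrics.

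\section{Introduction}

A 4-dimensional para-K\"ahler (pK) space carries two complementary parallel congruences of null strings. We take them to be anti-self-dual (ASD). If the space is Einstein, then by the complex Goldberg--Sachs theorem \cite{PH} a congruence of self-dual (SD) null strings exists precisely when the SD Weyl spinor is algebraically degenerate. Bor, Makhmali and Nurowski \cite{BMN} determined the local generality of such spaces, and Chudecki \cite{Ch1,Ch2} found their metrics. The main result of \cite{Ch2}, Theorem 4.2 there, gives a metric with four functions of two variables under the following assumptions:
\begin{enumerate}
\item[(i)] there is a congruence of SD null strings, and its intersections with both ASD congruences are twisting;
\item[(ii)] the spinor which generates it is a multiple Penrose spinor;
\item[(iii)] the Einstein equations hold with $\Lambda\neq0$.
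\end{enumerate}
Here (ii) follows from (iii), but in the non-Einstein part of \cite{Ch2} it is an independent hypothesis. Later papers keep the Einstein equations and pass to para-Hermite spaces \cite{Ch3,Ch4} or to algebraically general examples \cite{CD}.

We drop (ii) and retain only the trace of (iii). Our main result, Theorem \ref{main}, says that this single scalar equation implies (ii) and can be solved completely. The solution is the metric (\ref{mainmetric}), with six arbitrary functions of two variables.

Section \ref{structure} describes all pK spaces with a congruence of SD null strings. Condition (ii) turns out to mean that two families of straight lines on each null string belong to one dual conic. This settles the question, raised in \cite{Ch2}, whether the two metrics of Theorem 4.1 of that paper are essentially different. They are (Corollary \ref{question}).

Section \ref{nontwisting} treats spaces with a nontwisting intersection, and Section \ref{twisting} treats the doubly twisting case. Theorems \ref{exception1} and \ref{exception2} describe all spaces of constant scalar curvature in which (ii) fails. They show that neither the twist nor $\Lambda\neq0$ can be omitted from the main theorem. Extremal metrics are classified in Section \ref{extremal}.

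Several ingredients have precedents. Our degenerate metrics generalize, to nonconstant coefficients, the extremal ambitoric K\"ahler metrics of Apostolov, Calderbank and Gauduchon \cite{ACG1,ACG2}. A conic in the momentum plane occurs in their work, and the computation with quartic polynomials in Lemma \ref{other} follows theirs. In Lorentzian signature, Van den Bergh \cite{VdB} proved that $\Lambda=0$ for Einstein--Maxwell fields with a nonaligned, geodesic and shear-free multiple principal direction. This is analogous to the exclusion of two of our three kinds of conics, but degeneracy is assumed there. The scalar-flat metrics of Theorem \ref{exception2} are built from a projective structure on a surface, like the half conformally flat metrics of \cite{DW,Cal}.

All statements are local. They hold for holomorphic metrics and for real smooth neutral metrics, unless the word ``complex'' appears alone. Generic points are the points of a dense open set.

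\section{Para-K\"ahler spaces with a congruence of SD null strings}\label{structure}

\subsection{Structure of the metric}

Let $L_\pm$ be the two parallel ASD distributions. The para-K\"ahler form $\omega$ vanishes on each of them and equals the metric on $L_+\times L_-$. It is symplectic. Conversely, a symplectic form with two transversal Lagrangian foliations defines a pK metric. We write $s$ for half of the scalar curvature, so that $\mathrm{Ric}=\Lambda\,ds^2$ gives $s=2\Lambda$. In the conventions of \cite{Ch2}, $s=-\mathcal R/2$. The ASD Weyl spinor is of type [D] where $s\ne0$ and vanishes where $s=0$.

Let $\cC$ be a congruence of SD null strings, generated by a spinor $m^A$. Then $m^A$ is a Penrose spinor, $C_{ABCD}m^Am^Bm^Cm^D=0$ \cite{PH}. We call $\cC$ \emph{degenerate} if $C_{ABCD}m^Am^Bm^C=0$, which includes the case $C_{ABCD}=0$. We call it \emph{simple} if it is not degenerate on any open set.

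The intersections $\cI_\pm=\cC\cap L_\pm$ are congruences of null geodesics. Such a congruence is twisting if the 1-form $k$ dual to its generator satisfies $k\wedge dk\neq0$. As in \cite{Ch2}, the subtypes $[++,++]$, $[++,--]$ and $[--,--]$ mean that two, one or none of the $\cI_\pm$ are twisting. In the second case we let $\cI_+$ be the twisting one. The subtype is constant near a generic point.

Below, $\Sigma,\Omega$ are functions of $(q,p,z)$ and $H,R$ are functions of $(q,p,w)$. A prime denotes the derivative with respect to the last argument.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Subtype & $X_+$ & $X_-$ & $x,\ y$ & $\delta$ & $a$ & $b$ & $V$\\ \hline\hline
$[++,++]$ & $\partial_q-z\partial_p$ & $\partial_q-w\partial_p$ & $y=zx-\Sigma=wx-H$ & $z-w$ & $x-\Sigma'$ & $x-H'$ & $X_-\Sigma-X_+H$\\ \hline
$[++,--]$ & $\partial_q-z\partial_p$ & $\partial_p$ & $x=w,\ y=zx-\Sigma$ & $1$ & $w-\Sigma'$ & $1$ & $\Sigma_p$\\ \hline
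$[--,--]$ & $\partial_q$ & $\partial_p$ & $x=w,\ y=z$ & $1$ & $1$ & $1$ & $0$\\ \hline
\end{tabular}
\caption{The three subtypes.}\label{data}
\end{table}

\begin{lemma}\label{form}
In each subtype there are coordinates $(q,p,z,w)$ such that $\cC$ is given by $dq=dp=0$ and, with the notation of Table \ref{data},
\begin{gather*}
\omega=d\theta,\qquad \theta=x\,dp+y\,dq,\qquad L_+=\langle\partial_w,D_+\rangle,\qquad L_-=\langle\partial_z,D_-\rangle,\\
D_+=X_++\Omega\partial_z,\qquad D_-=X_-+R\partial_w .
\end{gather*}
If $e_\pm$ are the combinations of $dq,dp$ dual to $X_\pm$, the metric reads
\begin{equation}\label{metric}
\tfrac12ds^2=b\,e_-(dw-Re_-)-a\,e_+(dz-\Omega e_+)+Ve_+e_- .
\end{equation}
Conversely, any such data with $\delta ab\neq0$ define a pK space of the stated subtype.
\end{lemma}

\begin{proof}
The null strings are totally null and tangent to $\cI_+\oplus\cI_-$, so they are Lagrangian. Let $(q,p)$ be any coordinates on the surface $S$ of null strings. The Darboux theorem for a Lagrangian foliation provides $x,y$ with $\omega=d\theta$.

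The leaves of $L_+$ and $L_-$ project to mutually transversal curves in $S$. Suppose that $dq\neq0$ on the projection of $L_+$, and write this projection as $dp+z\,dq=0$. Then $z$ is constant along $\cI_+$. The form $\theta=(y-zx)dq$ is closed on each leaf of $L_+$, so $y-zx$ is constant along $\cI_+$ too. The 1-form dual to a generator of $\cI_+$ is proportional to $dp+z\,dq$. Hence $\cI_+$ is twisting exactly when $dq\wedge dp\wedge dz\neq0$. In that case $(q,p,z)$ are independent first integrals of $\cI_+$, so $y-zx=-\Sigma$. The integrable distribution $L_+$ descends to a line field $D_+$ in the space $(q,p,z)$. The same applies to $\cI_-$.

If $\cI_-$ is nontwisting, the projected curves foliate $S$, and we take them to be $q=\mathrm{const}$. Now $\theta=x\,dp$ on the leaves, and $w=x$ is the third first integral of $\cI_-$. A nontwisting $\cI_+$ is treated likewise, with $p=\mathrm{const}$ and $z=y$. In all cases $z,w$ are coordinates on the null strings, because $\cI_+\ne\cI_-$. Direct substitution gives
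\[
\omega(\partial_z,D_+)=a,\quad \omega(\partial_w,D_-)=b,\quad \omega(D_+,D_-)=V,\quad dq\wedge dp=\delta\,e_+\wedge e_- ,
\]
and the remaining components of $\omega$ vanish. This proves (\ref{metric}). It also proves the converse, since $[\partial_w,D_+]=[\partial_z,D_-]=0$.
\end{proof}

The gauge freedom consists of changes of $(q,p)$ and of $\theta\to\theta+dh(q,p)$. Thus $(x,y)$ define a canonical affine structure on each null string, and the geodesics of $\cI_\pm$ are straight lines in it.

\subsection{Algebraic degeneracy}

For the subtype $[++,++]$ put
\[
\fa=\delta a=\Sigma-H-\delta\Sigma',\qquad \fb=\delta b=\Sigma-H-\delta H',\qquad \fc=\Sigma'-H' .
\]
Then $a_w=b/\delta$, $b_z=-a/\delta$ and
\begin{equation}\label{derivs}
\fb-\fa=\delta\fc,\qquad \fa_w=\fb_z=\fc,\qquad \fa_z=-\delta\Sigma'',\qquad \fb_w=-\delta H'' .
\end{equation}

\begin{lemma}\label{conic}
The congruence $\cC$ is degenerate if and only if $\cD:=\partial_z\partial_w\ln(a/b)$ vanishes. For $[--,--]$ this always holds, and for $[++,--]$ it means $\Sigma''=0$. For $[++,++]$, $\cD$ vanishes on a null string if and only if the graphs $h=\Sigma(t)$ and $h=H(t)$ lie on one conic in the $(t,h)$-plane.
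\end{lemma}

\begin{proof}
We use the following known fact (\cite{CP}, \cite[Section 2.1]{Ch2}; see \cite{LM} for the real case). The congruence is degenerate if and only if, for some functions $\phi,\tilde x,\tilde y$, the metric equals $2\phi^{-2}(dq\,d\tilde y-dp\,d\tilde x)$ up to a quadratic form in $dq,dp$. In other words, the two 1-forms on a null string which multiply $dp$ and $dq$ in (\ref{metric}) have a common integrating factor $\mu$.

For $[--,--]$ take $\mu=1$. For $[++,--]$ the forms are $dw$ and $z\,dw-a\,dz$, and the conditions are $\mu_z=(\mu a^2)_w=0$. For $[++,++]$ the forms are, up to a common factor, $a\,dz+b\,dw$ and $wa\,dz+zb\,dw$. The conditions are $(\mu a)_w=(\mu b)_z=\mu(a-b)/\delta$, that is, $(\mu\delta a^2)_w=(\mu\delta b^2)_z=0$. In both cases $\mu$ exists if and only if $\cD=0$. For $[++,--]$ we have $\cD=\Sigma''/a^2$, and for $[++,++]$
\[
\delta a^2b^2\,\cD=\Sigma''b^3+H''a^3 .
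\]
The vanishing of the right side is the classical Reiss relation for a conic. We include a proof. If $\cD=0$, then either $\Sigma''\equiv H''\equiv0$ and the graphs are two lines, or $\Sigma''H''$ is nowhere zero. In the latter case each of the curves
\[
\ell_1=(1,z,\Sigma),\quad \ell_2=(1,w,H),\quad T_1=(\Sigma-z\Sigma',\Sigma',-1),\quad T_2=(H-wH',H',-1)
\]
spans the 3-space. Since $\fa=T_1\cdot\ell_2$ and $\fb=-T_2\cdot\ell_1$, the condition $\cD=0$ reads $f_1(z)T_1\cdot\ell_2=f_2(w)T_2\cdot\ell_1$ with nonzero $f_i$. Choosing three values of $w$ we get $f_1T_1=M\ell_1$ with an invertible constant matrix $M$, and then $f_2T_2=M^T\ell_2$. As $T_i\cdot\ell_i=0$, both graphs satisfy $\ell\cdot M\ell=0$. This equation is nontrivial, because an invertible $3\times3$ matrix is not skew.

Conversely, two lines give $\cD=0$. On an irreducible conic with symmetric matrix $M$, each $T_i$ is proportional to $M\ell_i$, so $\fa/\fb$ factorizes.
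\end{proof}

We call the conic \emph{parabolic} if it is irreducible and has no $h^2$ term, \emph{central} if it is irreducible and has such a term, and otherwise \emph{reducible}. The lines $y=tx-h$ then envelop a parabola, envelop a central conic, or form two pencils. Hence the three classes do not depend on the gauge.

\begin{lemma}\label{normal}
If the class is the same on all null strings, $(q,p)$ can be chosen so that
\begin{align}
&\text{parabolic:} & \Sigma&=z^2+mz+n, & H&=w^2+mw+n,\label{par}\\
&\text{central (complex case):} & \Sigma&=2\lambda\xi+mz+n, & H&=2\lambda\eta+mw+n,\label{cen}\\
&\text{reducible:} & \Sigma&=\lambda+mz+n, & H&=-\lambda+mw+n.\label{red}
\end{align}
Here $\xi^2=z$, $\eta^2=w$, and $\lambda\neq0$, $m$, $n$ are functions of $(q,p)$.
\end{lemma}

\begin{proof}
The conic is determined by five suitable points, so it depends regularly on $(q,p)$. Put $t=-dp/dq$. The expressions $\Sigma(t)dq$ and $H(t)dq$ are the values of $-\theta$ on $L_\pm$, so they are independent of the coordinates on $S$.

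In the parabolic class both equal one quotient of a quadratic form by a linear form. Take for $q$ a first integral of the latter. The quotient becomes $\lambda\,dp^2/dq$ plus a 1-form, with $\lambda\ne0$. In the real case make $\lambda>0$ by the choice of the sign of $q$. Then replace $p$ by $\int\sqrt\lambda\,dp$. In the central class we have a 1-form plus a square root of a nondegenerate quadratic form, and we take its null coordinates. In the reducible class we have two 1-forms, and we take for $q$ a first integral of their difference.

The new $dq$ does not vanish on $X_\pm$. In the first two classes this holds because the graphs have finite values and slopes, and in the third because $\fa\fb\ne0$.
\end{proof}

We write $v:=m_q+n_p$. If $v=0$, the form $m\,dp-n\,dq$ is closed and $m,n$ can be gauged away.

\begin{corollary}\label{question}
The first metric of \cite[Theorem 4.1]{Ch2} is central and the second is reducible. Thus no isometry between them preserves $\cC$ and the pair $\{L_+,L_-\}$. A metric of the second form with $s\ne0$ and SD type {\rm[II]}, {\rm[III]} or {\rm[N]} is not isometric to any metric of the first form.
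\end{corollary}

\begin{proof}
In this proof $z,w,A$ are those of \cite{Ch2}. The 1-form dual to $\partial_w$ is $x_wdp+y_wdq$, and the 1-form dual to $\partial_z$ is $-x_zdp-y_zdq$. Up to functions of $(q,p)$, the two metrics therefore give
\[
(x,y)=-\frac{2A\,(w^{1/2},z^{1/2})}{1-z^{1/2}w^{1/2}}\qquad\text{and}\qquad (x,y)=-\frac{A\,(w,1)}{1-zw}.
\]
So $zx-y$ equals $2Az^{1/2}$ and $A$ respectively, up to terms linear in $z$. Under the hypotheses of the last assertion, the Weyl tensor determines $\cC$ and $\{L_+,L_-\}$.
\end{proof}

\subsection{Scalar curvature}

For twisting $\cI_+$ and $\cI_-$ respectively, define
\[
E_+=\Omega\Sigma''+X_+\Sigma'+\Sigma_p,\qquad E_-=RH''+X_-H'+H_p .
\]
Note that $E_+$ does not depend on $w$, and $E_-$ does not depend on $z$. For $[++,++]$ put
\[
P=\delta^2\Omega''-4\delta\Omega'-2\delta R'+6(\Omega-R),\qquad Q=-\delta^2R''-4\delta R'-2\delta\Omega'+6(\Omega-R).
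\]
Both vanish if $\Omega$ and $R$ are the same polynomial of degree at most three.

\begin{lemma}
The Ricci form is $d\Gamma$, where
\begin{equation}\label{Gamma}
\Gamma=d_+\ln(a/\delta)-d_-\ln(b/\delta)+\Omega'e_+-R'e_- ,
\end{equation}
and $d_\pm f$ equals $df$ on $L_\pm$ and zero on $L_\mp$. For the subtypes $[--,--]$, $[++,--]$ and $[++,++]$ respectively,
\begin{align}
s&=\Omega''-R'',\label{s0}\\
s&=\frac{\Omega''-2R'}{a}-R''-\frac{E_+'}{a^2}-\frac{E_+\Sigma''}{a^3},\label{s1}\\
\delta s&=\frac P\fa+\frac Q\fb+\frac{2\delta^2(E_++E_-)}{\fa\fb}-\delta^3\Big(\frac{E_+'}{\fa^2}-\frac{E_-'}{\fb^2}\Big)-\delta^4\Big(\frac{E_+\Sigma''}{\fa^3}-\frac{E_-H''}{\fb^3}\Big).\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Write $\omega=g_{ij}du^i\wedge d\bar u^j$, where the $\bar u^j$ are constant along $L_+$ and the $u^i$ along $L_-$. As in K\"ahler geometry, the Ricci form is $\rho=dd_+\ln\det(g_{ij})$, and $s\,\omega^2=2\rho\wedge\omega$. We have
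\[
d\bar u^1\wedge d\bar u^2=\mu_+\,\iota_{D_+}(dq\wedge dp\wedge dz),\qquad du^1\wedge du^2=\mu_-\,\iota_{D_-}(dq\wedge dp\wedge dw).
\]
These forms are closed, so $d_+\ln\mu_+=-\Omega'e_+$ and $d_-\ln\mu_-=-R'e_-$. Up to a constant, the coordinate density of $\omega^2$ is $J=ab/\delta$, and $\det(g_{ij})=\pm ab/(\delta^2\mu_+\mu_-)$. Since $dd_+=-dd_-$, we obtain $\rho=d\Gamma$.

Define $Z$ by $\iota_Z\omega=\Gamma$. Then $Js$ is the coordinate divergence of $JZ$. The components of $Z$ in the frame $(D_+,D_-,\partial_z,\partial_w)$ satisfy
\[
aZ^+=-\Gamma(\partial_z),\quad bZ^-=-\Gamma(\partial_w),\quad aZ^z=\Gamma(D_+)+VZ^-,\quad bZ^w=\Gamma(D_-)-VZ^+ .
\]
For $[--,--]$ this gives $JZ=\Omega'\partial_z-R'\partial_w$. For $[++,--]$ it gives
\[
JZ=-D_-+(\Omega'-E_+/a)\partial_z-aR'\partial_w .
\]
Formulas (\ref{s0}) and (\ref{s1}) follow.

For $[++,++]$ we have $X_+x=V/\delta-\Sigma_p$ and $X_-x=V/\delta-H_p$. Hence
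\[
D_+a=\frac{V-\Omega a}{\delta}-E_+,\qquad D_-b=\frac{V+Rb}{\delta}-E_-,\qquad Z^+=Z^-=-\frac{a+b}{\delta ab}.
\]
Consequently $JZ=-\delta^{-2}\big[(a+b)(X_++X_-)+V(\partial_z-\partial_w)\big]+U_+\partial_z-U_-\partial_w$, where
\[
U_+=\frac{b\Omega'}{\delta}-\frac{(a+3b)\Omega}{\delta^2}-\frac{bE_+}{\delta a},\qquad
U_-=\frac{aR'}{\delta}+\frac{(3a+b)R}{\delta^2}-\frac{aE_-}{\delta b}.
\]
Using $V_z=X_-\Sigma'+H_p$ and $V_w=-X_+H'-\Sigma_p$, we find
\begin{equation}\label{div}
Js=\partial_zU_+-\partial_wU_-+\delta^{-2}(E_++E_--\Omega\Sigma''-RH'').
\end{equation}
By (\ref{derivs}), the terms of $\partial_zU_+-\partial_wU_-$ without $E_\pm$ add up to
\[
\delta^{-3}(bP+aQ)+\delta^{-2}(\Omega\Sigma''+RH''),
\]
and those with $E_\pm$ add up to
\[
\frac{E_++E_-}{\delta^2}-\frac{bE_+'}{\delta a}-\frac{bE_+\Sigma''}{\delta a^2}+\frac{aE_-'}{\delta b}+\frac{aE_-H''}{\delta b^2}.
\]
This proves (\ref{s2}).
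\end{proof}

To cover constant and extremal scalar curvature together, we shall solve the equation
\begin{equation}\label{affine}
s=k_0+k_1x+k_2y,\qquad k_i=k_i(q,p).
\end{equation}
We abbreviate $\kappa(t)=k_1+k_2t$ and $k=k_0+k_1m$. The letters $B,C,C_i,M_i$ denote functions of $(q,p)$.

\section{Spaces of the subtypes $[--,--]$ and $[++,--]$}\label{nontwisting}

\subsection{Degenerate case}

For $[--,--]$, formula (\ref{s0}) shows that (\ref{affine}) is equivalent to
\begin{equation}\label{sol0}
\Omega=\tfrac16k_2z^3+(B+\tfrac12k_0)z^2+C_1z+M_1,\qquad R=-\tfrac16k_1w^3+Bw^2+C_2w+M_2 .
\end{equation}
For a degenerate congruence of the subtype $[++,--]$ we have $\Sigma=mz+n$, $a=w-m$ and $E_+=v$. Then (\ref{s1}) reads $as=\Omega''-(aR)''$. The variables separate, and (\ref{affine}) is equivalent to
\begin{equation}\label{sol1}
k_2=0,\quad \Omega=Bz^2+C_1z+M_1,\quad R=-\tfrac1{12}k_1a^3-\tfrac16ka^2+Ba+C_2+M_2a^{-1}.
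\end{equation}

\subsection{Simple case}

\begin{lemma}\label{simple1}
Let the subtype be $[++,--]$ and let $\Sigma''\neq0$. Then (\ref{affine}) holds if and only if $k_1=k_2=0$ and
\begin{equation}\label{exc}
E_+=0,\qquad \Omega''=2B-\tfrac23k_0\Sigma',\qquad R=-\tfrac16k_0w^2+Bw+C .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(q,p)$, multiply (\ref{s1}) by $a$ and apply $\partial_z$. For each $z$ this expresses $R''$ as a rational function of $w$, with a triple pole at $w=\Sigma'(z)$ whenever $E_+(z)\neq0$. But $R''$ does not depend on $z$ and $\Sigma''\ne0$. Hence $E_+=0$, and
\begin{equation}\label{reduced}
as=\Omega''-2R'-aR'' .
\end{equation}
Applying $\partial_z\partial_w$ gives $R'''=2k_2a/\Sigma''-\kappa(z)$. One more $\partial_z$ gives $k_2(3+2a\Sigma'''/\Sigma''^2)=0$ for all $w$. So $k_2=0$ and $R'''=-k_1$. Now $\partial_w$ of (\ref{reduced}) reads $s=-3R''$, whence $k_1=3k_1=0$. This determines $R$, and (\ref{reduced}) determines $\Omega''$. The converse follows by substitution.
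\end{proof}

\begin{theorem}\label{exception1}
Near a generic point, the pK spaces with constant $s=2\Lambda$ and a simple congruence of the subtype $[++,--]$ are exactly the metrics (\ref{metric}) with $\Sigma''\ne0$ which satisfy (\ref{exc}) with $k_0=2\Lambda$. They exist for every $\Lambda$. For $\Lambda\neq0$ they are obtained by one quadrature from the solutions of
\begin{equation}\label{pde}
(\Omega\,\Omega_{zzz})_z+\Omega_{zzzq}-z\,\Omega_{zzzp}=0,\qquad \Omega_{zzz}\neq0 .
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{conic} and \ref{simple1}. An example is
\[
\Sigma=z^{1/2}-\tfrac29\Lambda p,\qquad \Omega=-\tfrac89\Lambda z^{3/2},\qquad R=-\tfrac13\Lambda w^2 .
\]
If $\Lambda\ne0$, the second equation in (\ref{exc}) gives $\Sigma=-\frac3{4\Lambda}(\Omega'-2Bz)+n(q,p)$. Since $E_+'=(\Omega\Sigma'')'+X_+\Sigma''$, the equation $E_+'=0$ is (\ref{pde}). Then $E_+=0$ fixes $n_p$.
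\end{proof}

Where $\Omega\ne0$, equation (\ref{pde}) has the Cauchy--Kovalevskaya form with respect to $z$. Its analytic solutions therefore depend on four functions of $(q,p)$.

\section{Spaces of the subtype $[++,++]$}\label{twisting}

\subsection{The equation on one null string}

On a fixed null string, (\ref{s2}) and (\ref{affine}) form one functional equation for three functions of $z$ and three functions of $w$. We study it at its poles $\fa=0$ and at the diagonal $z=w$. These sets lie outside the domain of the metric, so the argument has to be algebraic.

\begin{lemma}\label{key}
Suppose that (\ref{affine}) holds on a coordinate rectangle in one null string.
\begin{enumerate}
\item[(a)] If $\cD$ is nowhere zero there, then $s=E_+=E_-=0$, and $\Omega$ and $R$ are the same polynomial of degree at most three.
\item[(b)] If $s$ is a nonzero constant, then $\cD=0$ and the conic is parabolic.
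\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 0: the algebraic setting.} In the holomorphic case the differential $\CC$-algebra generated by $z,\Sigma,\Omega,E_+$ is a domain. In the smooth case it becomes one on a suitable subinterval of any interval. Indeed, the differential polynomials which vanish on these functions form a radical differential ideal, which grows when the interval shrinks. Such ideals satisfy the ascending chain condition (the Ritt--Raudenbush theorem \cite{Kap}). Choose a subinterval with a maximal one. If a product vanishes there, one factor vanishes on a smaller interval and so belongs to the ideal. Thus the ideal is prime.

Let $F$ be the field of fractions of this algebra, and let $G$ be the analogous field for $w,H,R,E_-$. The tensor product of two spaces of functions embeds in the functions on the rectangle. Hence (\ref{s2}), cleared of denominators, holds in $\fA=F\otimes_\CC G$. Its left side is
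\[
\delta s=k_0\delta+\kappa(w)\Sigma-\kappa(z)H\in\fA .
\]

\emph{Step 1: if $E_+\Sigma''\neq0$ or $E_-H''\neq0$, then the graphs lie on a conic.} By symmetry assume that $E_+\Sigma''\neq0$ in $F$. Let $\fr$ be the radical of the ideal $\fa\fA$. Multiplying (\ref{s2}) by $\fa^3\fb^3$ shows that $\delta^4\fb^3\in\fa\fA$. Since $\fb=\fa+\delta\fc$, both $\delta\fc$ and $\fb$ lie in $\fr$.

The derivation $\fc\,\partial_z+\delta\Sigma''\partial_w$ annihilates $\fa$, so in characteristic zero it preserves $\fr$. Applied to $\fb$, it gives $\fc^2-\delta^2\Sigma''H''\in\fr$. Multiplication by $\fc$ yields $\fc\in\fr$. Applied to $\fc$, the derivation now gives $\delta H''\in\fr$. If $H''\neq0$, then $\delta\in\fr$. If $H''=0$, then $\fc$ is a nonzero element of $F$, so $\fr=\fA$. In both cases $\delta\in\fr$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\tau$ belong to a field extension of $F$. If $w\mapsto\tau$, $H\mapsto\Sigma+(\tau-z)\Sigma'$ defines an embedding of $\CC[w,H]$, then $\tau=z$.
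\end{itemize}
Indeed, after enlarging the field the embedding extends to $G$. The resulting homomorphism of $\fA$ annihilates $\fa$, and therefore $\delta$.

For a complex polynomial $f(t,h)$ of degree $d$ put $\hat f(\tau)=f(\tau,\Sigma+(\tau-z)\Sigma')$. It has degree exactly $d$, because $\Sigma'$ is transcendental over $\CC$. If $w,H$ were algebraically independent, a transcendental $\tau$ would thus contradict $(*)$. So $f(w,H)=0$ for an irreducible $f$, and $f_h\not\equiv0$.

Let $\tau$ be a root of $\hat f$. The point $(\tau,\Sigma+(\tau-z)\Sigma')$ is not in $\CC^2$, since otherwise differentiation would give $(\tau-z)\Sigma''=0$. Its ideal in $\CC[t,h]$ is therefore a nonmaximal prime containing $f$, that is, $(f)$. By $(*)$, $\tau=z$. Hence $\hat f$ is a multiple of $(\tau-z)^d$, while $f(z,\Sigma)=0$ and $f_h(z,\Sigma)\neq0$. Differentiating $f(z,\Sigma)=0$ twice gives $\hat f'(z)=0$ and $\hat f''(z)=-f_h\Sigma''\ne0$. So $d=2$.

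\emph{Step 2: expansion at the diagonal.} The ring $\mathcal K=\fA/\delta\fA=F\otimes_{\CC(t)}G$, in which $z=w=t$, is nonzero and reduced. It carries the derivation induced by $\partial_z+\partial_w$. Put $\Delta=\Sigma-H$ and $N=\Omega-R$ in $\mathcal K$. Note that $\Delta=0$ if and only if $\Sigma$ and $H$ are the same rational function.

Taylor expansion of the elements of $F$ at $z=t+\delta$, with $w=t$, is a homomorphism $\fA\to\mathcal K[[\delta]]$. Modulo $\delta^4$ it gives
\begin{equation}\label{taylor}
\begin{aligned}
\fa&=\Delta-\tfrac12\Sigma''\delta^2-\tfrac13\Sigma'''\delta^3, & P&=6N+2N'\delta,\\
\fb&=\Delta+\Delta'\delta+\tfrac12\Sigma''\delta^2+\tfrac16\Sigma'''\delta^3,\qquad & Q&=6N+4N'\delta+N''\delta^2 .
\end{aligned}
\end{equation}
Suppose that $\Delta\neq0$. The ring $\mathcal K[\Delta^{-1}]$ is then nonzero, so it contains $F$ and $G$. Over this ring the first three coefficients of (\ref{s2}) are
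\begin{gather*}
\kappa\Delta=\frac{12N}{\Delta},\qquad k_0+\kappa\Sigma'-k_2H=6\Big(\frac N\Delta\Big)',\\
\tfrac12\kappa\Sigma''=\frac{N''}{\Delta}-\frac{4N'\Delta'}{\Delta^2}+\frac{6N\Delta'^2}{\Delta^3}+\frac{2(E_++E_-)}{\Delta^2}.
\end{gather*}
Eliminating $N=\kappa\Delta^2/12$, we obtain
\begin{equation}\label{diag}
2k_0+\kappa(\Sigma+H)'-k_2(\Sigma+H)=0,\qquad \kappa(2\Sigma''+H'')\Delta^2=12(E_++E_-).
\end{equation}
The derivative of the first equation is $\kappa(\Sigma''+H'')=0$.

\emph{Step 3: under the hypothesis of (a), $s=E_\pm=0$.} Step 1 and Lemma \ref{conic} give $E_+\Sigma''=E_-H''=0$. Moreover, $\Sigma''$ and $H''$ are not both zero.

Let $\Delta\neq0$. If $\kappa\ne0$, then $H''=-\Sigma''\neq0$. So $E_\pm=0$, which contradicts the second equation in (\ref{diag}). Thus $\kappa=0$, and (\ref{diag}) gives $k_0=0$ and $E_++E_-=0$. One of the $E_\pm$ vanishes, hence both do.

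Let $\Delta=0$. Then $\Sigma=H$ is rational and nonlinear, and $E_\pm=0$. Suppose that $s\neq0$. Equation (\ref{s2}) becomes
\[
\delta s\,\fa\fb=P\fb+Q\fa=:T[\Omega,R].
\]
By (\ref{taylor}), its $\delta^3$ coefficient is $(N\Sigma'')'=0$. So $N=\gamma/\Sigma''$, where $\gamma\in\mathcal K$ and $\gamma'=0$.

Expand again, now at $z=t+\epsilon$, $w=t-\epsilon$. The substitution $\epsilon\to-\epsilon$ interchanges $\fa$ with $-\fb$ and $T[\Omega,R]$ with $T[R,\Omega]$. It changes the sign of $\delta s$. Therefore
\[
2\delta s\,\fa\fb=T[N,-N]=\gamma\,T[1/\Sigma'',-1/\Sigma''] .
\]
The series on the left is nonzero. Both it and the series multiplying $\gamma$ have coefficients in $\CC(t)$. Hence $\gamma\in\CC(t)$, and so $\gamma\in\CC$. We arrive at an identity of rational functions of $(z,w)$,
\[
k_0\delta+\kappa(w)\Sigma(z)-\kappa(z)\Sigma(w)=P_0/\fa+Q_0/\fb ,
\]
where $P_0,Q_0$ are $P,Q$ computed for $\Omega=-R=\gamma/(2\Sigma'')$.

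Fix a generic $w$. If $\Sigma$ has a finite pole, let $z$ tend to it. Then $P_0,Q_0$ stay bounded and $\fa,\fb\to\infty$. If $\Sigma$ is a polynomial of degree $j\geq2$, let $z\to\infty$. Then $P_0,Q_0=O(z^2)$, and $\fa,\fb$ have degree $j$ in $z$. In both cases the right side is bounded, which forces $\kappa=0$. Next $k_0=0$: in the first case because the right side tends to zero, and in the second because $\delta\to\infty$. This contradicts $s\neq0$.

Every rectangle contains one to which Step 0 applies. By continuity, $s=E_\pm=0$ everywhere.

\emph{Step 4: end of the proof of (a).} Now (\ref{s2}) says that $P=\chi\fa$ and $Q=-\chi\fb$ for a function $\chi$. From the definitions,
\[
P_w=Q_z=4(\Omega'-R')-2\delta(\Omega''+R'')=2(Q-P)/\delta .
\]
Together with (\ref{derivs}), this yields $\partial_w(\chi\fa^3\delta^{-4})=\partial_z(\chi\fb^3\delta^{-4})=0$. Wherever $\chi\neq0$ we would have $\cD=0$. So $P=Q=0$. The equation $P_{ww}=0$ reads $\Omega''(z)=R''(w)+\delta R'''(w)$. Hence $\Omega$ and $R$ are polynomials of degree at most three whose difference $N$ is linear. Finally $0=P=6N(w)+2N'\delta$ gives $N=0$.

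\emph{Step 5: proof of (b).} Part (a), applied to smaller rectangles, shows that $\cD=0$ everywhere. So the graphs lie on a conic. Since $\kappa=0$ and $k_0\neq0$, the first equation in (\ref{diag}) fails. Therefore $\Delta=0$, and on some subrectangle $\Sigma$ and $H$ are the same rational function. It is nonlinear, because $\fa\ne0$, so the conic is irreducible. An irreducible conic with an $h^2$ term does not contain the graph of a rational function.
\end{proof}

\subsection{Nonzero constant scalar curvature}

For the parabolic form (\ref{par}) we have
\[
x=z+w+m,\quad y=zw-n,\quad b=-a=\delta,\quad V=v\delta,\quad E_+=2\Omega+v,\quad E_-=2R+v .
\]
Formula (\ref{s2}) reduces to $\delta s=-\Omega''-R''$. Separating the variables, we see that (\ref{affine}) is equivalent to
\begin{equation}\label{solpar}
\begin{aligned}
k_2=0,\qquad \Omega&=-\tfrac1{12}k_1z^4-\tfrac16kz^3+Bz^2+C_1z+M_1,\\
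R&=\tfrac1{12}k_1w^4+\tfrac16kw^3-Bw^2-C_2w-M_2 .
\end{aligned}
\end{equation}
This brings us to the main theorem.

\begin{theorem}\label{main}
Consider a complex or real neutral pK space with constant scalar curvature, $s=2\Lambda\neq0$. Suppose that it admits a congruence of SD null strings whose intersections with both ASD congruences are twisting. Then this congruence is degenerate. Around every point there are coordinates $(q,p,z,w)$ in which
\begin{equation}\label{mainmetric}
\tfrac12ds^2=\alpha\,dw-\beta\,dz-\frac{R\,\alpha^2+v\,\alpha\beta+\Omega\,\beta^2}{z-w},\qquad \alpha=dp+z\,dq,\quad\beta=dp+w\,dq,
\end{equation}
where
\[
\Omega=-\frac\Lambda3z^3+Bz^2+C_1z+M_1,\qquad R=\frac\Lambda3w^3-Bw^2-C_2w-M_2 .
\]
Conversely, any six functions $B,C_1,C_2,M_1,M_2,v$ of $(q,p)$ define such a space. It is Einstein if and only if
\begin{equation}\label{einstein}
C_1=C_2,\qquad \Lambda v=-2B_q-\partial_pC_1 .
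\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{key}(b) applies to every null string. By Lemmas \ref{conic} and \ref{normal}, the congruence is degenerate and has the form (\ref{par}). Substituting (\ref{solpar}) with $k_1=0$ and $k=2\Lambda$ into (\ref{metric}), where $e_+=-\beta/\delta$ and $e_-=\alpha/\delta$, gives (\ref{mainmetric}). The converse follows because every $v$ can be written as $m_q+n_p$.

The space is Einstein if and only if $\Gamma-\Lambda\theta$ is closed. From (\ref{Gamma}) and $\theta=-\Sigma e_+-He_-$ we get
\[
\Gamma-\Lambda\theta=-(2B+\Lambda m)\,dp+(C_2+\Lambda n)\,dq+(C_1-C_2)\,e_+ .
\]
Only the last term depends on $z$, so it must vanish. Closedness of the rest is the second condition in (\ref{einstein}).
\end{proof}

\begin{remark}
Under (\ref{einstein}), take $1/(w-z)$ and $z/(z-w)$ as the hyperheavenly coordinates $x,y$ of \cite{Ch2}. Put $C=C_1$, $M=M_1+v/2$ and $A=M_1-M_2+v$. Then (\ref{mainmetric}) becomes the metric of \cite[Theorem 4.2]{Ch2}.
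\end{remark}

\begin{remark}\label{gauge}
The form (\ref{par}) fixes $dp^2/dq$ modulo 1-forms. The residual changes of coordinates are $\tilde q=f(q)$, $\tilde p=f_q^{1/2}p+h(q)$. They involve functions of one variable only, so none of the six functions can be gauged away.
\end{remark}

\subsection{The remaining solutions}

\begin{theorem}\label{exception2}
Near a generic point, the pK spaces of constant scalar curvature with a simple congruence of the subtype $[++,++]$ are exactly the following metrics (\ref{metric}). The functions $\Omega=c(q,p,z)$ and $R=c(q,p,w)$ are given by one polynomial $c(q,p,t)$ of degree at most three in $t$. The functions $\Sigma$ and $H$ are two solutions of the linear equation
\[
c\,Y_{tt}+Y_{tq}-t\,Y_{tp}+Y_p=0
\]
such that $\delta ab\,\cD\neq0$. All these spaces have $s=0$.
\end{theorem}

\begin{proof}
The linear equation is $E_\pm=0$. Apply Lemmas \ref{conic} and \ref{key}(a). The converse follows from (\ref{s2}).
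\end{proof}

An example is $c=0$, $\Sigma=z^3$, $H=0$.

\begin{lemma}\label{other}
In the central and reducible classes, (\ref{affine}) implies $v=0$. In the gauge $m=n=0$ it is equivalent to $k_0=0$ together with, respectively,
\begin{align}
\Omega&=c(z)+\xi\,\Pi(\xi)+\tfrac23\lambda^2z\,\kappa(z), & R&=c(w)-\eta\,\Pi(-\eta)-\tfrac23\lambda^2w\,\kappa(w),\label{solcen}\\
\Omega&=\Pi(z)+\tfrac16\lambda^2\kappa(z), & R&=\Pi(w)-\tfrac16\lambda^2\kappa(w).\label{solred}
\end{align}
Here $c(t)=2t(\lambda_q+t\lambda_p)/\lambda$, and $\Pi$ is any polynomial of degree at most four whose coefficients are functions of $(q,p)$.
\end{lemma}

\begin{proof}
For functions $\Phi(\xi)$, $\Psi(\eta)$ and $\sigma=\xi+\eta$ put
\[
\cL=\sigma^2(\Phi''+\Psi''+\nu)-6\sigma(\Phi'+\Psi')+12(\Phi+\Psi).
\]
In the central class write $\Omega=c(z)+\xi\Phi$ and $R=c(w)+\eta\Psi$. Then $E_+=\xi\Phi\Sigma''+v$, $E_-=\eta\Psi H''+v$ and
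\[
x-m=\frac{2\lambda}\sigma,\quad y+n=-\frac{2\lambda\xi\eta}\sigma,\quad a=\frac{\lambda(\xi-\eta)}{\xi\sigma},\quad b=-\frac{\lambda(\xi-\eta)}{\eta\sigma}.
\]
The cubic $c$ drops out of (\ref{s2}), and $v$ contributes $v\sigma/(\lambda^2(\xi-\eta))$ to $s$. The rest is given by (\ref{div}), without its last term and with
\[
U_+=\frac\delta a\,\partial_z\frac{ab\,\xi\Phi}{\delta^2},\qquad U_-=\frac\delta b\,\partial_w\frac{ab\,\eta\Psi}{\delta^2}.
\]
The result is $4\lambda(\xi-\eta)\sigma s=\cL$, with $\nu=4v/\lambda$. So (\ref{affine}) means that $\cL/(\xi-\eta)$ is a combination of $\sigma$, $1$ and $\xi\eta$.

In the reducible class put $\xi=z$, $\eta=-w$, $\Phi=\Omega$ and $\Psi=-R$. Then $\fa=\fb=2\lambda$, $E_\pm=v\pm\lambda_p$, $x-m=2\lambda/\sigma$ and $y+n=\lambda(\xi-\eta)/\sigma$. Formula (\ref{s2}) gives $2\lambda\sigma s=\cL$, with $\nu=2v/\lambda$. So (\ref{affine}) means that $\cL$ is a combination of $\sigma$, $1$ and $\xi-\eta$.

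In both classes $0=\partial_\xi^2\partial_\eta^2\cL=2(\Phi''''+\Psi'''')$. Hence $\Phi=\sum_{j\le4}\phi_j\xi^j$ and $\Psi=\sum_{j\le4}\psi_j\eta^j$, with $\phi_4+\psi_4=0$. Then
\[
\cL=12(\phi_0+\psi_0)+6(\xi-\eta)\big[\phi_1-\psi_1-(\phi_3-\psi_3)\xi\eta\big]+2(\phi_2+\psi_2)(\xi^2-4\xi\eta+\eta^2)+\nu\sigma^2 .
\]
The quadratic part is symmetric in $\xi,\eta$, so it must vanish. Thus $\nu=\phi_2+\psi_2=0$. Comparing the remaining coefficients gives the assertion.
\end{proof}

\section{Extremal spaces}\label{extremal}

A pK metric is \emph{extremal} if the Hamiltonian vector field of its scalar curvature is a Killing vector. In the coordinates $(q,p,x,y)$ this field is
\[
K=s_x\partial_p+s_y\partial_q-s_p\partial_x-s_q\partial_y .
\]

\begin{theorem}\label{ext}
Let a complex pK space admit a congruence $\cC$ of SD null strings. Assume that $s$ is constant, or that the metric is extremal and $C_{ABCD}\neq0$. Near a generic point the following holds.

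If $\cC$ is simple, then $s$ is constant and the metric is given by Theorem \ref{exception1} or \ref{exception2}. If $\cC$ is degenerate, the metric is (\ref{metric}) with one of the solutions (\ref{sol0}), (\ref{sol1}), (\ref{solpar}), (\ref{solcen}), (\ref{solred}), where $m=n=k_0=0$ in the last two. Moreover, in a suitable gauge one of the following holds:
\begin{enumerate}
\item[(i)] $k_1=k_2=0$, $s=k_0$ is constant, and the other coefficients are arbitrary functions of $(q,p)$;
\item[(ii)] $k_0=0$, the pair $(k_1,k_2)\neq(0,0)$ is constant, and the other coefficients are arbitrary functions of $k_1q-k_2p$;
\item[(iii)] the subtype is $[--,--]$, $s=p$, $\Omega=\frac12pz^2+C_1z+M_1$ and $R=M_2$.
\end{enumerate}
Conversely, all these metrics are extremal.
\end{theorem}

\begin{proof}
The flow of $K$ preserves the metric and $\omega$, hence $L_\pm$. It preserves $\cC$ as well, because either $K=0$ or there are finitely many Penrose directions. So $s_x$ and $s_y$ are functions of $(q,p)$. This is (\ref{affine}), and Sections \ref{nontwisting} and \ref{twisting} apply. They settle the case of constant $s$. Let $ds\ne0$, and let $\bar K=k_1\partial_p+k_2\partial_q$ be the projection of $K$ to $S$.

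Suppose that $\bar K=0$. Then $K$ is a nonzero translation on each null string. If $\cI_+$ were twisting, $K$ would preserve $z$. It would thus be tangent to all the lines $z=\mathrm{const}$, whose directions differ. So the subtype is $[--,--]$. The field $K$ preserves $L_\pm$ if and only if $s_{qq}=s_q\Omega'$ and $s_{pp}=s_pR'$. By (\ref{s0}) we may assume that $\Omega''\neq0$, interchanging $L_\pm$ if necessary. Then $s_q=0$. Taking $p=s$ gives $R'=0$, which is (iii).

Suppose that $\bar K\neq0$. By Lemmas \ref{simple1} and \ref{key}(a), $\cC$ is degenerate. We make $k_1,k_2$ constant without leaving the normal form.
\begin{itemize}
\item For $[--,--]$ and for the central class, $\bar K$ preserves both coordinate foliations. We reparametrize $q$ and $p$ separately.
\item For $[++,--]$ and for the reducible class, $\bar K$ preserves the foliation $q=\mathrm{const}$. We reparametrize $q$ and choose $p$ freely.
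\item In the parabolic class $\bar K=k_1\partial_p$ preserves $dp^2/dq$ modulo 1-forms, so $k_1=k_1(q)$. Remark \ref{gauge} then gives $k_1=1$.
\end{itemize}
Next we remove $k_0$, where it is present, by $\theta\to\theta+dh$ with $\bar Kh=k_0$. Now $K=k_1\partial_p+k_2\partial_q$ preserves $\theta$. It is a Killing vector if and only if $\Sigma,H,\Omega,R$, and therefore all the coefficients, are invariant under $\bar K$. This is (ii). The conditions obtained for $K$ to be a Killing vector were also sufficient, which proves the converse.
\end{proof}

\section{Concluding remarks}

Table \ref{summary} shows which scalar curvatures occur in each class. In particular, the conclusion of the Goldberg--Sachs theorem holds for extremal pK metrics with exactly two exceptions, those of Theorems \ref{exception1} and \ref{exception2}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}\hline
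Congruence & Solution & $s=2\Lambda\neq0$ & $s=0$ & Extremal, $ds\neq0$\\ \hline\hline
$[++,++]$, parabolic & (\ref{solpar}) & yes & yes & yes\\ \hline
$[++,++]$, central & (\ref{solcen}) & no & yes & yes\\ \hline
$[++,++]$, reducible & (\ref{solred}) & no & yes & yes\\ \hline
$[++,++]$, simple & Theorem \ref{exception2} & no & yes & no\\ \hline
$[++,--]$, degenerate & (\ref{sol1}) & yes & yes & yes\\ \hline
$[++,--]$, simple & Theorem \ref{exception1} & yes & yes & no\\ \hline
$[--,--]$ & (\ref{sol0}) & yes & yes & yes\\ \hline
\end{tabular}
\caption{Para-K\"ahler spaces with a congruence of SD null strings.}\label{summary}
\end{table}

All the degenerate solutions are in closed form. The two simple families are not: one is reduced to a linear equation, and the other, for $\Lambda\ne0$, to the single nonlinear equation (\ref{pde}). We do not know whether (\ref{pde}) can be integrated explicitly.

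\end{document}
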